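\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\hH}{H}
\DeclareMathOperator{\Conv}{Conv}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On the Capacity Region of the Partly Asynchronous\\
Multiple Access Channel: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the coding theorem of Farkas and K\'oi on discrete memoryless multiple access channels with three senders, of which only the first two are frame synchronous. The third sender builds its codewords from short pieces, and one threshold test takes care of both the messages and the unknown delays. Rate splitting, successive decoding, the geometry of dominant faces and sync sequences are not used.
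\end{abstract}

\section{Introduction}

By the theorem of Ahlswede \cite{Ahlswede} and Liao \cite{Liao}, the capacity region of a synchronous discrete memoryless multiple access channel $W$ is the convex hull of the union, over the product input distributions $p$, of the polytopes
\begin{equation}\label{polytope}
\mathcal R(p)=\Big\{\mathbf R\ge \mathbf 0:\ \sum_{i\in S}R_i\le \I(\mathbf X_S\wedge Y|\mathbf X_{S^c})\ \text{ for every set $S$ of senders}\Big\}.
\end{equation}
Here the inputs $X_i$ have joint distribution $p$, and $Y$ is the corresponding output of $W$.

The convex hull comes from time sharing, which needs a common clock. Cover, McEliece and Posner \cite{CMP} proved that delays negligible compared with the blocklength do no harm. When the delays are arbitrary, only the union remains. This result is due to Poltyrev \cite{Poltyrev} and Hui and Humblet \cite{HH}, and complete proofs are in the book of El Gamal and Kim \cite{EGK} and in \cite{FK}. Grant, Rimoldi, Urbanke and Whiting \cite{GRUW} reached the union by rate splitting.

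Farkas and K\'oi \cite[Theorem 5]{FK} settled an intermediate case, in which senders 1 and 2 share a clock and sender 3 does not. They showed that exactly those convex combinations are achievable in which the distribution of the third input is kept fixed. Their achievability proof moves the points to be combined onto matching edges of their polytopes, splits one sender in two, and decodes four senders successively by extending a one-sender asynchronous coding theorem.

The present paper proves the same theorem directly, for every version of the model. The obstacle to joint decoding is that any window cuts through a codeword of some sender. We let senders 1 and 2 use ordinary codewords, while a codeword of sender 3 consists of $k$ independently encoded pieces. Whatever the delays are, a long codeword then covers $k-1$ whole pieces, and for large $k$ the rest of it can be ignored. All false decodings are ruled out by one application of Markov's inequality, stated as Lemma \ref{markov}.

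Section 2 recalls the model. Section 3 bounds the rates of an arbitrary code. In Section 4 the capacity region is derived. The origins of the tools are discussed in the Appendix.

\section{Model of coding}

The model is that of \cite{FK}. The channel is a stochastic matrix $W:\mathcal X_1\times\mathcal X_2\times\mathcal X_3\to\mathcal Y$ with finite alphabets. Logarithms are to the base 2, intervals consist of integers, and $[j]=\{1,\dots,j\}$. For $S\subseteq[3]$ we write $R(S)=\sum_{i\in S}R_i$, and $I_S(p)$ for the mutual information in (\ref{polytope}). Thus
\begin{equation}\label{IS}
I_S(p)=\hH(Y|\mathbf X_{S^c})-\hH(Y|\mathbf X_{[3]}).
\end{equation}
This is a continuous function of $p=p_1\times p_2\times p_3$. It is concave in $p_3$, since the first term is concave and the second is affine in $p_3$.

\begin{Def}
At blocklength $n$, sender $i$ has a list of $2^{nR_i}$ codewords in $\mathcal X_i^n$, by which it encodes its messages $M_{i,j}$, $j\in\mathbb Z$. All messages are independent and uniformly distributed. The codeword of $M_{i,j}$ enters the memoryless channel $W$ at the times
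\[
nj-D_i,\ \dots,\ nj-D_i+n-1,
\]
and $Y_t$ is the output at time $t$. The delays $D_1=D_2$ and $D_3$ are uniform on $[0,n-1]$, and $D_1$, $D_3$ and the messages are independent.
\end{Def}

\begin{Def}
A decoder estimates $(M_{1,0},M_{2,0},M_{3,0})$. An \emph{informed infinite decoder} may use the delays and all outputs. An \emph{uninformed $L$-block decoder} may use only $Y_{-Ln},\dots,Y_{Ln}$.
\end{Def}

\begin{Def}
Let $P_e(\mathbf d)$ be the probability of a wrong estimate given that the delay vector is $\mathbf d$. The \emph{average error} $P_e$ is the mean, and the \emph{maximal error} is the maximum, of $P_e(\mathbf d)$ over the $n^2$ possible vectors $\mathbf d$.
\end{Def}

\begin{Def}
Given a kind of decoder and a kind of error, the \emph{capacity region} consists of those $\mathbf R\ge\mathbf 0$ for which, along some sequence of blocklengths tending to infinity, there are codes with rates at least $R_i-o(1)$ and with error $o(1)$. For block decoders a suitable $L$ may be chosen.
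\end{Def}

\begin{Rem}\label{versions}
All four versions of the model are covered by a converse for informed infinite decoders and average error, together with a direct part for uninformed block decoders and maximal error.
\end{Rem}

\section{A converse bound}

For a given code, let $p_{i,q}$ be the distribution of the $q$-th symbol of a uniformly chosen codeword of sender $i$, where $q\in\mathbb Z_n=\{0,\dots,n-1\}$ is read modulo $n$. Put $\bar p_3=\frac1n\sum_q p_{3,q}$.

\begin{Thm}\label{bound}
Every code with an informed infinite decoder satisfies, for all $S\subseteq[3]$,
\begin{equation}\label{conv}
(1-P_e)R(S)\le\frac1n\sum_{q\in\mathbb Z_n}I_S(p_{1,q}\times p_{2,q}\times\bar p_3)+\frac1n .
\end{equation}
\end{Thm}

\noindent\emph{Proof:}
Fix the delay vector $\mathbf d$ and a positive integer $B$. Let $\mathbf M$ consist of the messages $M_{i,j}$ with $i\in S$, $j\in[B]$, let $\mathbf G$ consist of all other messages, and let $\mathbf Y=(Y_0,\dots,Y_{(B+1)n-1})$. Given $\mathbf G$, the outputs outside $\mathbf Y$ are independent of $(\mathbf M,\mathbf Y)$. The decoder, shifted by $nj$, estimates the $j$-th messages with error $P_e(\mathbf d)$. Hence by Fano's inequality
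\[
\hH(\mathbf M|\mathbf Y,\mathbf G)=\hH\big(\mathbf M|(Y_t)_{t\in\mathbb Z},\mathbf G\big)\le B\big(1+P_e(\mathbf d)\,nR(S)\big).
\]
We have $\hH(\mathbf M|\mathbf G)=BnR(S)$. Further, $\mathbf G$ determines the inputs of the senders in $S^c$, and $(\mathbf M,\mathbf G)$ determines all inputs. As the channel is memoryless, (\ref{IS}) gives
\begin{align*}
B\big((1-P_e(\mathbf d))\,nR(S)-1\big)&\le \I(\mathbf M\wedge\mathbf Y|\mathbf G)
\le\sum_{t=0}^{(B+1)n-1}\big(\hH(Y_t|\mathbf G)-\hH(Y_t|\mathbf M,\mathbf G)\big)\\
&\le(B+1)\sum_{q\in\mathbb Z_n}I_S(p_{1,q}\times p_{2,q}\times p_{3,q+d_3-d_1}).
\end{align*}
Divide by $Bn$, let $B\to\infty$, and average over $\mathbf d$. Since $D_3-D_1$ is uniform modulo $n$, concavity in $p_3$ yields (\ref{conv}). $\blacksquare$

\section{The capacity region in the partly asynchronous case}

\begin{Thm}[Farkas and K\'oi]\label{main}
In all versions of the model, the capacity region equals
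\[
\bigcup_{p_3}\mathcal K(p_3),\qquad\text{where}\quad
\mathcal K(p_3)=\Conv\Big(\bigcup_{p_1,p_2}\mathcal R(p_1\times p_2\times p_3)\Big).
\]
For uninformed block decoders one can take $L=2$.
\end{Thm}

\noindent\emph{Proof of the converse part in Theorem \ref{main}:}
Let $\mathbf R$ be achievable. Pass to a subsequence of the codes along which $\bar p_3$ converges to some $p_3$. By Theorem \ref{bound} and the uniform continuity of $I_S$,
\[
R(S)\le\frac1n\sum_q I_S(p_{1,q}\times p_{2,q}\times p_3)+o(1),\qquad S\subseteq[3].
\]
Take any $\boldsymbol\lambda\in\mathbb R^3$ and add these inequalities with the weights $c_S$ of Lemma \ref{greedy} below. In the limit we get
$\boldsymbol\lambda\cdot\mathbf R\le\max_{\mathbf v\in\mathcal K(p_3)}\boldsymbol\lambda\cdot\mathbf v$.
The set $\mathcal K(p_3)$ is convex, and it is compact, being the convex hull of a compact set. As no hyperplane separates $\mathbf R$ strictly from it, $\mathbf R\in\mathcal K(p_3)$. $\blacksquare$

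\begin{lemma}\label{greedy}
For each $\boldsymbol\lambda\in\mathbb R^3$ there are weights $c_S\ge0$ such that, for all $\mathbf R\ge\mathbf 0$ and all product distributions $p$,
\[
\boldsymbol\lambda\cdot\mathbf R\le\sum_S c_SR(S)
\qquad\text{and}\qquad
\sum_S c_SI_S(p)\le\max_{\mathbf v\in\mathcal R(p)}\boldsymbol\lambda\cdot\mathbf v .
\]
\end{lemma}

\noindent\emph{Proof:}
This is the greedy argument of Edmonds \cite{Edmonds}. By symmetry assume $\lambda_1\ge\lambda_2\ge\lambda_3$. Put $\mu_j=\max(\lambda_j,0)$, $\mu_4=0$, $c_{[j]}=\mu_j-\mu_{j+1}$, and $c_S=0$ for the other sets. Then $\sum_Sc_SR(S)=\sum_j\mu_jR_j$, which gives the first inequality.

Let $w_j=\I(X_j\wedge Y|\mathbf X_{[j]^c})$. By the chain rule $w([j])=I_{[j]}(p)$, so $\sum_Sc_SI_S(p)=\sum_j\mu_jw_j$. By the independence of the inputs and the chain rule,
\[
w(S)\le\sum_{j\in S}\I(X_j\wedge Y|\mathbf X_{[j]^c\cup S^c})=I_S(p),
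\]
so $\mathbf w\in\mathcal R(p)$. Replacing $w_j$ by $0$ whenever $\lambda_j<0$ gives $\mathbf v\in\mathcal R(p)$ with $\boldsymbol\lambda\cdot\mathbf v=\sum_j\mu_jw_j$. $\blacksquare$

\medskip
We turn to the direct part. Let $\mathbf 0\ne\mathbf R^*\in\mathcal K(p_3)$. Then $\mathbf R^*$ is a finite convex combination, with weights $\pi(u)$, of points of polytopes $\mathcal R(p^u)$, where $p^u=p_1^u\times p_2^u\times p_3^u$ and $p_3^u=p_3$ for all $u$. Let $A=\{i:R_i^*>0\}$ and $0<2\delta<\min_{i\in A}R^*_i$. Put $R_i=R_i^*-2\delta$ for $i\in A$, and $R_i=0$ otherwise. Then
\begin{equation}\label{slack}
R(S)+2\delta\le\sum_u\pi(u)I_S(p^u),\qquad\emptyset\ne S\subseteq A .
\end{equation}
Fix an integer $k\ge2$ with
\begin{equation}\label{k}
(k-2)\delta\ge R_1+R_2,
\end{equation}
and let $n=km$, $m\to\infty$. Constants in $O(\cdot)$ may depend on $k$.

\medskip\noindent\textbf{The code.}
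Draw $U_q$, $q\in\mathbb Z_n$, independently from $\pi$. Sender $i$ gets a table with $N_i$ rows and with columns indexed by $\mathbb Z_n$, where
\[
N_1=\lfloor2^{nR_1}\rfloor,\qquad N_2=\lfloor2^{nR_2}\rfloor,\qquad N_3=\lfloor2^{mR_3}\rfloor .
\]
Given $\mathbf U=(U_q)$, all cells are filled independently, those in column $q$ of table $i$ according to $p_i^{U_q}$. The codewords of senders 1 and 2 are the rows of their tables. A message of sender 3 is a $k$-tuple of rows $(a_1,\dots,a_k)$. Its codeword consists of $k$ \emph{pieces}, the $l$-th of which is copied from the columns $(l-1)m,\dots,lm-1$ of row $a_l$. The three rates tend to $R_1,R_2,R_3$.

\medskip\noindent\textbf{The decoder.}
A \emph{hypothesis} $h$ consists of delays $d_1=d_2$, $d_3$ and of values for the messages $M_{i,j}$, $i\in[3]$, $|j|\le2$. For each time $t\in[-2n,2n]$ it names one cell of each table $i$, lying in column $t+d_i$, as the source of the $i$-th input. Let $\mathbf x^h(t)$ be the triple of symbols in these cells.

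The \emph{frames} of $h$ are the three intervals occupied, according to $h$, by the codewords $-1,0,1$ of senders 1 and 2. They lie in $[-2n,2n]$ and cover $[-n,n]$. The \emph{slots} of $h$ are those intervals occupied, according to $h$, by a piece of sender 3 that lie entirely in $[-2n,2n]$. There are at most $5k$ slots, and each frame contains at least $k-1$ of them.

For nonempty $S\subseteq A$ let
\[
r_S(u,\mathbf x,y)=\frac{W(y|\mathbf x)}{\sum_{\mathbf x'_S}W(y|\mathbf x'_S,\mathbf x_{S^c})\prod_{i\in S}p_i^u(x'_i)},
\qquad
r_S^h(t)=r_S\big(U_{t+d_1},\mathbf x^h(t),Y_t\big),
\]
with $r_S=0$ when the denominator vanishes. The hypothesis $h$ is \emph{accepted} if
\begin{equation}\label{test}
\prod_{t\in J}r_S^h(t)\ge2^{m(R(S)+\delta)}\qquad\text{for every slot $J$ of $h$ and every nonempty }S\subseteq A .
\end{equation}
The decoder outputs the $0$-th messages of the first accepted hypothesis in some fixed order, or an arbitrary triple if none is accepted. This is an uninformed 2-block decoder.

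From now on we condition on the true hypothesis $h^0$, whose delays are denoted by $d_i^0$. Probabilities refer to $\mathbf U$, the tables and the channel. A cell is \emph{sent} at time $t$ if $h^0$ names it at time $t$.

\begin{lemma}\label{markov}
Fix a hypothesis $h$, a set $T\subseteq[-2n,2n]$ contained in $n$ consecutive integers, and nonempty sets $S_t\subseteq A$ for $t\in T$. For each $t\in T$ and $i\in S_t$, mark the cell of table $i$ that $h$ names at time $t$. If no marked cell is sent at any time in $T$, then
\[
\Pr\Big\{\prod_{t\in T}r^h_{S_t}(t)\ge\theta\Big\}\le\frac1\theta\qquad\text{for all }\theta>0 .
\]
\end{lemma}

\noindent\emph{Proof:}
Condition on $\mathbf U$, on the symbols in all unmarked cells, and on $(Y_t)_{t\in T}$. These outputs were produced from unmarked cells, so the marked symbols remain independent, with the distributions they were drawn from. The symbol marked for $(t,i)$ has distribution $p_i^u$ with $u=U_{t+d_1}$. For $i\le2$ this holds because $d_1=d_2$, and for $i=3$ because $p_3^u$ does not depend on $u$.

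Distinct times in $T$ correspond to distinct columns, so the $t$-th factor involves only the symbols marked for $t$ and unmarked ones. Thus the factors are conditionally independent. By the definition of $r_S$, each has conditional mean at most $1$, whatever the output and the unmarked symbols are. Markov's inequality finishes the proof. $\blacksquare$

\medskip\noindent\emph{Proof of the direct part in Theorem \ref{main}:}
Call a row \emph{old} if it occurs in a message of $h^0$, and \emph{new} otherwise. Each table has at most $5k$ old rows, and no cell of a new row is sent in $[-2n,2n]$. A sender outside $A$ has a single row, which is old. Consider the following events.
\begin{itemize}
\item[$E_0$:] $h^0$ is not accepted.
\item[$E_1$:] An accepted $h$ uses a new row of table 1 or 2 on one of its frames.
\item[$E_2$:] On one of its slots, an accepted $h$ uses only old rows of tables 1 and 2, and a new row of table 3.
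\item[$E_3$:] On one of its slots $J$, an accepted $h$ uses only old rows, and there is an $i\in A$ such that $h$ and $h^0$ name different cells of table $i$ at every $t\in J$.
\end{itemize}

If none of them occurs, the decoder is right. Indeed, it then selects an accepted $h$, and this $h$ uses only old rows on its slots inside $[-n,n]$. Suppose that its $0$-th message for sender $i$ is wrong, so that $i\in A$. The interval which $h$ assigns to this codeword lies in $[-n,n]$ and contains a slot. If $d_i\ne d_i^0$, the columns named by $h$ and $h^0$ in table $i$ differ throughout that slot. If $d_i=d_i^0$, the rows differ throughout some slot of the interval: any slot will do if $i\le2$, and the slot of a wrong piece if $i=3$. Either way $E_3$ occurs, a contradiction.

We bound the four probabilities. The test (\ref{test}) on a slot depends on $h$ only through its delays and the rows it uses on that slot, so only these data are counted in the union bounds.

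\smallskip\noindent\emph{The event $E_0$.}
Table 3 is independent of $\mathbf U$ and of the other tables. Hence, along a slot of $h^0$, the triples $(U_{t+d_1^0},\mathbf x^{h^0}(t),Y_t)$ are i.i.d.\ with distribution $\pi(u)p^u(\mathbf x)W(y|\mathbf x)$. The variables $\log r_S^{h^0}(t)$ are therefore i.i.d.\ and bounded, with mean $\sum_u\pi(u)I_S(p^u)$. By (\ref{slack}), a test can fail only if their average is more than $\delta$ below this mean. The Chernoff--Hoeffding bound \cite{Hoeffding} shows that this has exponentially small probability. As there are $O(1)$ tests, $\Pr(E_0)$ is exponentially small in $m$.

\smallskip\noindent\emph{The event $E_1$.}
Let $S\subseteq\{1,2\}$ be the nonempty set of senders whose rows on the frame are new, and let $J_1,\dots,J_{k-1}$ be the first $k-1$ slots inside the frame. Put $S^{(l)}=S\cup\{3\}$ if the row of table 3 on $J_l$ is new, and $S^{(l)}=S$ otherwise. There are $O(n^2)$ choices of the delays, the frame and these sets. Given them, the number of choices of the rows on $J_1,\dots,J_{k-1}$ is at most
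\[
O(1)\,2^{kmR(S)}\prod_{l=1}^{k-1}2^{mR(S^{(l)}\setminus S)}
=O(1)\,2^{mR(S)}\prod_{l=1}^{k-1}2^{mR(S^{(l)})}.
\]
Multiply the inequalities (\ref{test}) for the pairs $(J_l,S^{(l)})$, and apply Lemma \ref{markov} with $T=\bigcup_lJ_l$ and $S_t=S^{(l)}$ on $J_l$. Each choice passes these tests with probability at most $\prod_l2^{-m(R(S^{(l)})+\delta)}$. So, by (\ref{k}),
\[
\Pr(E_1)\le O(n^2)\,2^{m(R_1+R_2-(k-1)\delta)}\le O(n^2)\,2^{-m\delta}.
\]

\smallskip\noindent\emph{The event $E_2$.}
There are $O(n^2)$ choices of the delays, the slot $J$ and the old rows on it, and at most $2^{mR_3}$ choices of the new row. Lemma \ref{markov} with $T=J$ and $S_t=\{3\}$ gives
\[
\Pr(E_2)\le O(n^2)\,2^{mR_3}\,2^{-m(R_3+\delta)}=O(n^2)\,2^{-m\delta}.
\]

\smallskip\noindent\emph{The event $E_3$.}
There are only $O(n^2)$ choices of the delays, $J$, $i$ and the rows on $J$. Fix one. We split $J$ into two classes so that no cell of table $i$ named by $h$ during a class is sent during the same class.

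If $d_i=d_i^0$, take the classes $J$ and $\emptyset$. This works because the cells named by $h$ and $h^0$ differ at equal times by assumption, and lie in different columns at different times of $J$. If $d_i\ne d_i^0$, let $s\ge1$ be the distance from $d_i-d_i^0$ to the nearest multiple of $n$. Suppose that the cell named by $h$ at $t\in J$ is sent at $t'\in J$. Then $t'-t\equiv d_i-d_i^0\pmod n$ and $|t'-t|<m\le n/2$, whence $|t'-t|=s$. So it suffices to classify $t$ by the parity of $\lfloor t/s\rfloor$.

If (\ref{test}) holds for $J$ and $\{i\}$, the product of $r^h_{\{i\}}(t)$ over one of the two classes is at least $2^{m\delta/2}$. Lemma \ref{markov}, applied to each class with $S_t=\{i\}$, gives
\[
\Pr(E_3)\le O(n^2)\,2^{-m\delta/2}.
\]

\smallskip
The four bounds are uniform in $h^0$. Hence the sum of $P_e(\mathbf d)$ over the $n^2$ delay vectors has exponentially small expectation over the random code. Some realization of $\mathbf U$ and the tables therefore has exponentially small maximal error. Since $\delta$ can be arbitrarily small, $\mathbf R^*$ is achievable. By Remark \ref{versions}, Theorem \ref{main} is proved. $\blacksquare$

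\begin{Rem}
All large blocklengths can be used. Take $m=\lfloor n/k\rfloor$, and let sender 3 copy its last $n-km$ symbols from row $a_k$, these symbols belonging to no piece. A frame still contains $k-1$ slots, and $2^{nR(S)}=O(2^{kmR(S)})$, so the estimates are unchanged.
\end{Rem}

\section{Summary}

The capacity region for two synchronous senders and a third asynchronous one has been derived from standard properties of entropy, the inequalities of Fano, Markov and Chernoff--Hoeffding, and separation by a hyperplane. The same construction serves every point of the region. It gives exponentially small maximal error with an uninformed 2-block decoder, whereas $L=5$ is used in \cite{FK}.

\section*{Appendix -- Relation to earlier proofs}

The model and Theorem \ref{main} belong to Farkas and K\'oi \cite{FK}, as does the use of a time-sharing pattern for senders 1 and 2 alongside identically distributed symbols for sender 3. We cite \cite{FK} by the numbering of its arXiv version. Its direct part rests on the following results, none of which is needed above:
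\begin{itemize}
\item the one-sender asynchronous theorem, proved with a summation device of Gray (Theorem 2 there);
\item the totally asynchronous theorem, obtained from the rate splitting theory of \cite{GRUW} (Theorem 3);
\item the description of convex combinations of polytopes by their sixteen vertices (Lemma 2);
\item two lemmas on edges of dominant faces (Lemmas 3 and 4).
\end{itemize}
These are followed by a four-stage successive decoding, for which part of the error calculation is written out. The same authors treat more general groups of synchronous senders in \cite{FK2}. We have not had access to the text of that paper, and our comparison is with \cite{FK}.

Our converse is a shortened form of the one in \cite{FK}, which also applies Fano's inequality to a long window. Conditioning on all other messages removes the bookkeeping at the ends of the window. The classical greedy argument \cite{Edmonds} replaces the list of vertices.

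The separate tools of our direct part are also known. Threshold decoding goes back to Feinstein and Shannon \cite{Shannon}, and the sequence $\mathbf U$ is coded time sharing, see \cite{EGK}. A search over all delays occurs in \cite{CMP} and \cite{FK}. Subblocks with independent codebooks and joint decoding appear in the two-sender proof of \cite[Chapter 24]{EGK}, the closest relative of our construction. There both senders use subblocks, and the delays are found beforehand from preambles. Joint decoding of overlapping codewords, with errors classified by their patterns, is analyzed in \cite{CFK} for two senders and a receiver that knows the codeword boundaries. Splitting a dependent sum into independent subsums, as in the bound for $E_3$, is an old device \cite{Hoeffding}; compare also the treatment of shifted preambles in \cite{EGK}.

What this paper adds is the combination of long codewords for the synchronous pair with short pieces for the third sender, and the separation of old and new rows. Lemma \ref{markov} excludes new rows whether or not the hypothesized delays are right. After that only $O(n^2)$ possibilities remain, and a crude estimate suffices for synchronization.

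\end{document}
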